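# Modulated long-diagonal pentagram maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** A long-diagonal pentagram map intersects two diagonals whose shapes are the same at every vertex of a polygon in $\mathbb P^d$. We show that the endpoints of these diagonals may vary along the polygon, following two periodic binary words, without destroying integrability. The resulting maps act on generic twisted polygons, and constant words give back the long-diagonal maps of Izosimov and Khesin. We prove both Liouville and algebro-geometric integrability and compute the dimension of the invariant tori. In every dimension we also obtain integrable universal pentagram maps that cannot be renumbered into a map $T_{I,J}$, contrary to a conjecture of Khesin and Soloviev.

## 1. Introduction

Schwartz's pentagram map [S] replaces a planar polygon by the polygon cut out by its shortest diagonals. It is Liouville integrable [OST] and linearizes on Jacobians [So]. Integrable analogues in higher dimensions were found in [KS1, KS2, GSTV], and Izosimov [I] explained them by refactorization of difference operators. Izosimov and Khesin [IK] then united the examples acting on generic polygons into the family of *long-diagonal*, or *bi-diagonal*, maps. Such a map intersects the spans of two arithmetic progressions of vertices with a common step. Their theorem provides a Lax representation and an invariant Poisson structure with commuting spectral invariants. It does not count these invariants.

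Related constructions live on other phase spaces: Y-meshes [GP], pairs of polygons in $\mathbb P^3$ coming from Q-nets [W1], and doubly indexed arrays of points [W2]. On the other hand, some planar maps that intersect diagonals of unequal lengths have exponential degree growth [We]. To our knowledge, long-diagonal maps and their inverses remain the largest published integrable family on generic polygons in arbitrary dimension. We enlarge this family by letting the diagonals, and even their dimensions, depend on the vertex.

Fix integers $a,b\ge0$ and coprime integers $m\ge1$ and $p$. Put
$$d=a+b+2,\qquad q=p+(b-a)m .$$
Write $[i,j]$ for the progression $\{i,i+m,\dots,j\}$.

**Definition 1.1.** Let $\xi,\eta:\mathbb Z\to\{0,1\}$ be two words and $c$ an integer such that, for all $k$,
$$\xi_{k+p}=\xi_{k+c-m}=\xi_k,\qquad \eta_{k+q}=\eta_{k+c+(a+1)m}=\eta_k. \tag{1}$$
If $m=1$, assume also that $p\ge a+2+\max\eta-\min\xi$. The progressions
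$$A_+(k)=[\,k-\xi_km,\ k+(a+\eta_k)m\,],$$
$$A_-(k)=[\,k+p-(1-\xi_k)m,\ k+p+(b+1-\eta_k)m\,]$$
are then disjoint and have $d+2$ elements in total. For a generic polygon $(v_k)$ in $\mathbb P^d$ set
$$\tilde v_k=\langle v_i\mid i\in A_+(k)\rangle\cap\langle v_i\mid i\in A_-(k)\rangle .$$
The *modulated pentagram map* is $(Tv)_k=\tilde v_{k+c}$.

Both words are periodic, since $p,q\neq0$. A suitable $c$ exists whenever their minimal periods are coprime. In particular, every periodic binary word occurs as $\xi$: take $\eta$ constant, $m=c=1$, and $p$ a large multiple of the period.

**Example 1.2.** For $\xi\equiv1$, $\eta\equiv0$ we get the bi-diagonal map with diagonals of dimensions $a+1$ and $b+1$. All maps of [IK] with $\gcd(m,p)=1$ arise in this way. The others merely act separately on $\gcd(m,p)$ subpolygons.

**Example 1.3.** Take $m=c=1$, $p=4$, $a=1$, $b=0$, $\xi_k=k \bmod 2$ and $\eta\equiv0$. This gives the map $(Tv)_k=\tilde v_{k+1}$ in $\mathbb P^3$ with
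$$\tilde v_k=\begin{cases}\langle v_k,v_{k+1}\rangle\cap\langle v_{k+3},v_{k+4},v_{k+5}\rangle,&k\text{ even},\\ \langle v_{k-1},v_k,v_{k+1}\rangle\cap\langle v_{k+4},v_{k+5}\rangle,&k\text{ odd}.\end{cases}$$

We work over $\mathbb C$. Let $n$ be any common period of $\xi$ and $\eta$. Let $\mathcal P_n$ be the $dn$-dimensional space of projective classes of *twisted $n$-gons*, that is, of sequences with $v_{k+n}=\phi(v_k)$ for some projective transformation $\phi$. Denote by $\bar\xi,\bar\eta$ the mean values of the words, and put
$$\begin{aligned}
\kappa_1&=\gcd(n,\,n\bar\xi,\,m+p\bar\xi),&\kappa_2&=\gcd(n,\,n\bar\xi,\,m-p+p\bar\xi),\\
\kappa_3&=\gcd(n,\,n\bar\eta,\,m-q\bar\eta),&\kappa_4&=\gcd(n,\,n\bar\eta,\,m+q-q\bar\eta),\\
\kappa_5&=a\gcd(m,n),&\kappa_6&=b\gcd(m,n).
\end{aligned}$$
Finally, set $\kappa=\kappa_1+\dots+\kappa_6$ and $g=(dn+2-\kappa)/2$.

**Theorem 1.4.** *Every modulated pentagram map $T$ is a birational, completely integrable map of $\mathcal P_n$. More precisely:*

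1. *$T$ has a Lax representation with spectral parameter.*
2. *$T$ preserves a rational Poisson structure of rank $2g$ and has $dn-g$ independent rational first integrals in involution.*
3. *Each irreducible component of a generic level set of these integrals is birational to the Jacobian of a curve of genus $g$. A fixed power of $T$ acts on it by translation.*

The map, the bracket and the integrals are defined over $\mathbb Q$, so parts 1 and 2 also hold for real polygons. For constant words the theorem strengthens that of [IK] by showing that the integrals form a complete family. The first two rows of the following table agree with [So] and [KS1].

| Map | $m,\ p$ | $a,\ b$ | $\xi,\ \eta$ | $2g$ |
|---|---|---|---|---|
| Classical | $2,\ -1$ | $0,\ 0$ | $1,\ 0$ | $2n-2\gcd(n,2)$ |
| Short-diagonal in $\mathbb P^3$ | $2,\ -1$ | $1,\ 0$ | $1,\ 0$ | $3n-3\gcd(n,2)$ |
| Example 1.3 | $1,\ 4$ | $1,\ 0$ | $0101\dots,\ 0$ | $3n-1-\gcd(n/2,3)-\gcd(n,4)$ |

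Our second result concerns the *universal* pentagram maps of Khesin and Soloviev, which act on $d$-tuples of polygons in $\mathbb P^d$. They conjectured that an integrable universal map must be equivalent to one of the single-polygon maps $T_{I,J}$ [KS3, Conjecture 4.7(b)]. The definitions are recalled in Section 4.

**Theorem 1.5.** *For every $d\ge2$ there is a completely integrable universal pentagram map of infinite order which no renumbering of vertices turns into one or several copies of a map $T_{I,J}$.*

The new ingredient is the modulated pattern of diagonals together with its description in Lemma 2.1. The other tools are borrowed. We construct difference operators from line bundles as in [vMM], using a version of Fock's discrete Abel map [F] and a dimension count parallel to [GK]. The Poisson structure and the proof of its invariance follow [I], and the rank computation adapts the standard linearization of Lax flows [RS].

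## 2. Spectral description of modulated pentagram maps

We unfold a polygon into an array whose rows are its subpolygons of step $m$. For $x=(j,s)\in\mathbb Z^2$ put
$$h=j+(a-b)s,\qquad \pi(x)=mj+ps=mh+qs,$$
and place the vertex $v_{\pi(x)}$ at $x$. The lattice $\Lambda=\pi^{-1}(n\mathbb Z)$ has index $n$. It is generated by $n\mathbb Z^2$ and $\nu=(p,-m)$.

By (1), $\xi_{\pi(x)}=\xi_{mj}$ and $\eta_{\pi(x)}=\eta_{mh}$. When $x$ is fixed, we write $\xi,\eta$ for these two letters. The diagonals become
$$A_+(x)=\{(i,s): j-\xi\le i\le j+a+\eta\},$$
$$A_-(x)=\{(i,s+1): j-1+\xi\le i\le j+b+1-\eta\}.$$
Put $A(x)=A_+(x)\cup A_-(x)$.

Choose functions $X,Y:\mathbb Z\to\mathbb Z$ with
$$X(j)-X(j-1)=\xi_{mj},\qquad Y(h+a+1)-Y(h+a)=\eta_{mh},$$
and define $\mathbf u:\mathbb Z^2\to\mathbb Z^6$ by
$$\mathbf u(x)=\big(s-X(j),\ \ X(j)-j-s,\ \ s+Y(h),\ \ h-Y(h)-s,\ \ -as,\ \ bs\big).$$
Replacing $X(j)$ by $\bar\xi j$ and $Y(h)$ by $\bar\eta h$ gives a linear map $\ell=(\ell_1,\dots,\ell_6)$. We write $\vee,\wedge$ for the coordinatewise maximum and minimum, and call the sum of coordinates $|\cdot|$ the *degree*. Put
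$$\mathbf w(x)=\mathbf u(j,s)\vee\mathbf u(j+a,s),\qquad \mathbf m_\pm(x)=\bigvee_{y\in A_\pm(x)}\mathbf u(y),$$
$$\mathbf m=\mathbf m_+\vee\mathbf m_-,\qquad \tilde{\mathbf u}=\mathbf m_+\wedge\mathbf m_- .$$

**Lemma 2.1.**

(a) *We have $|\mathbf u|=0$, and $\mathbf u-\ell$ is $\Lambda$-periodic. A step to the right along a row lowers one of $u_1,u_2$ by $1$, raises one of $u_3,u_4$ by $1$, and changes nothing else.*

(b) *We have*
$$\mathbf m=\mathbf w+(1,0,1,0,0,b),\qquad \tilde{\mathbf u}=\mathbf w+(\xi,-\xi,\eta,-\eta,-a,0).$$
*In particular, $|\mathbf m|=d$ and $|\tilde{\mathbf u}|=0$.*

(c) *If $\pi(x_0)=c$, then $\tilde{\mathbf u}(x+x_0)=\mathbf u(x)+\mathbf t$ for a constant vector $\mathbf t$ of degree $0$.*

*Proof.* In (a), only periodicity needs comment. If $(j_0,s_0)\in\Lambda$, then $mj_0\equiv-ps_0 \pmod n$ is a period of $\xi$. The minimal period of $\xi$ divides $p$, so it is prime to $m$ and therefore divides $j_0$. Hence $X(j+j_0)=X(j)+\bar\xi j_0$. The argument for $Y$ is the same, with $q$ in place of $p$.

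By (a), the first two coordinates of $\mathbf m_\pm$ are attained at the left end of $A_\pm(x)$, and the next two at the right end. The left ends have $j$-coordinates $j-\xi$ and $j-1+\xi$. The right ends have $h$-coordinates $h+a+\eta$ and $h+a+1-\eta$. Substituting the two possible values of each letter gives
$$\mathbf m_+=\mathbf w+(\xi,0,\eta,0,0,0),\qquad \mathbf m_-=\mathbf w+(1,-\xi,1,-\eta,-a,b).$$
Since $|\mathbf w|=a$, this proves (b).

Written out, the formula for $\tilde{\mathbf u}(x)$ is
$$\big(s-X(j-1),\ X(j-1)-j-s,\ s+Y(h+a+1),\ h+a-Y(h+a+1)-s,\ -as-a,\ bs\big).$$
Let $j_0,h_0$ be the $j$- and $h$-coordinates of $x_0$. Then $m(j_0-1)\equiv c-m\pmod p$ and $m(h_0+a+1)\equiv c+(a+1)m\pmod q$. By (1), the differences $X(j+j_0-1)-X(j)$ and $Y(h+h_0+a+1)-Y(h)$ are constant. This proves (c). ∎

Let $\Delta\subset\mathbb R^2$ be the polygon
$$0\le s\le1,\qquad \ell_1\le1,\qquad \ell_2\le0,\qquad \ell_3\le1+a\bar\eta,\qquad \ell_4\le a(1-\bar\eta).$$
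It is a possibly degenerate hexagon with consecutive vertices
$$(0,0),\quad(-1,1-\bar\xi),\quad(0,1),\quad(b,1),\quad(1+a\bar\eta+b(1-\bar\eta),\,1-\bar\eta),\quad(a,0).$$
Thus $\Delta$ is a trapezoid with two triangles of area $1/2$ attached, and its area is $d/2$. For long-diagonal maps it is again a trapezoid. In Example 1.3 it is a pentagon.

Number the clockwise edge vectors $e_f$ in the order $f=2,1,6,3,4,5$, starting from $(0,0)$. Then $\ell_f=\det(e_f,\cdot)$. The vertices of $n\Delta$ lie in $\Lambda$, because $n\bar\xi$, $n\bar\eta$, $p\bar\xi$, $q\bar\eta$ are integers. Evaluating $\ell_f$ on $\nu$ and $n\mathbb Z^2$ gives $\ell_f(\Lambda)=\kappa_f\mathbb Z$, so $ne_f$ has lattice length $\kappa_f$ in $\Lambda$. By Pick's formula, $n\Delta$ has $\kappa$ boundary points and $g$ interior points in $\Lambda$.

Let $\mathcal O$ be the $(d+2)n$-dimensional space of $\Lambda$-periodic operators
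$$(\mathcal D\psi)_x=\sum_{y\in A(x)}\alpha_{xy}\psi_y .$$
For $\chi$ in the torus $\mathbb T=\mathrm{Hom}(\Lambda,\mathbb C^*)$, such an operator acts on the $n$-dimensional space of functions with $\psi_{x+\lambda}=\chi^\lambda\psi_x$. Let $F_{\mathcal D}(\chi)$ be its determinant there.

**Lemma 2.2.** *All exponents of $F_{\mathcal D}$ lie in $n\Delta$. The coefficient at $n(-1,1-\bar\xi)$ equals $\pm\prod_{x\in\mathbb Z^2/\Lambda}\alpha_{x,\sigma_0(x)}$, where $\sigma_0(x)=(j-1,s+1-\xi)$ is the leftmost point of $A(x)$.*

*Proof.* The terms of the determinant correspond to $\Lambda$-equivariant bijections $\sigma$ of $\mathbb Z^2$ with $\sigma(x)\in A(x)$. The exponent of such a term is $\lambda=\sum(\sigma(x)-x)$, summed over $\mathbb Z^2/\Lambda$. Its second coordinate lies between $0$ and $n$. By Lemma 2.1,
$$\ell(\lambda)=\sum\big(\mathbf u(\sigma x)-\mathbf u(x)\big)\le\sum\big(\mathbf m(x)-\mathbf u(x)\big)=n\,(1,\,0,\,1+a\bar\eta,\,a(1-\bar\eta),\,0,\,b).$$
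Hence $\lambda\in n\Delta$. The first coordinate of $\lambda$ equals $-n$ only for $\sigma=\sigma_0$. This map is a bijection because $\xi$ depends only on $j$. ∎

Now let $F$ be a generic Laurent polynomial on $\mathbb T$ with Newton polygon $n\Delta$. By [Kh], the curve $F=0$ is smooth and irreducible, and its smooth compactification $\Gamma$ has genus $g$. The edge $ne_f$ contributes $\kappa_f$ points at infinity, and $\chi^\lambda$ has a pole of order $\ell_f(\lambda)/\kappa_f$ at each of them. Label these points $P_{f,i}$, with $i\in\mathbb Z/\kappa_f$. If several $e_f$ lie on one side of $\Delta$, distribute the points of that side among them arbitrarily.

**Lemma 2.3.** *The curve $F=0$ contains at least $d+1$ points with $\chi^\nu=1$.*

*Proof.* On the subtorus $\chi^\nu=1$ we have $\chi^\lambda=z^{\pi(\lambda)/n}$ for a coordinate $z$. So $F$ restricts to a Laurent polynomial in $z$ with generic coefficients. The number of its distinct nonzero roots is the length $W$ of the interval $\pi(\Delta)$.

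Let $m=1$. Since $\Delta$ contains $(-\min\xi,0)$ and $(b+1-\max\eta,1)$, the inequality in Definition 1.1 gives $W\ge d+1$.

Let $m\ge2$. Horizontal chords of $\Delta$ have length at most $W/m$, so $d/2\le W/m$. This suffices for $m\ge3$. For $m=2$, equality would force the bottom and top of $\Delta$ to have the same image under $\pi$. That is impossible, since the endpoints of one image are even and those of the other are odd. ∎

A *spectral datum* $(F,P,\gamma,L)$ consists of $F$ up to a constant factor, a labelling $P$, distinct points $\gamma_0,\dots,\gamma_d$ as in Lemma 2.3, and a line bundle $L$ of degree $g$ on $\Gamma$. These data form a variety $\mathcal S$ of pure dimension $(g+\kappa-1)+g=dn+1$.

Define divisors $E(\mathbf v)$, for $\mathbf v\in\mathbb Z^6$, as follows: $E(0)=0$, and raising $v_f$ from $i-1$ to $i$ adds the point $P_{f,i}$. (If $\kappa_f=0$, only $v_f=0$ occurs.) Regard
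$$\mathcal H(\mathbf v)=H^0\big(\Gamma,L(E(\mathbf v))\big)$$
as a space of meromorphic sections of $L$.

We take $L$ generic. Then $h^0(L(E))=\max(0,\deg E+1)$ for the finitely many divisor classes $E$ used below, and $L(E)$ has no base points when $\deg E=1$. Since $E(\mathbf v+\ell(\lambda))=E(\mathbf v)-\operatorname{div}\chi^\lambda$ for $\lambda\in\Lambda$, we get
$$\begin{gathered}\dim\mathcal H(\mathbf v)=\max(0,|\mathbf v|+1),\qquad \mathcal H(\mathbf v)\cap\mathcal H(\mathbf v')=\mathcal H(\mathbf v\wedge\mathbf v'),\\ \chi^\lambda\mathcal H(\mathbf v)=\mathcal H(\mathbf v+\ell(\lambda)).\end{gathered}\tag{2}$$
Choose generators $\psi_x$ of the lines $\mathcal H(\mathbf u(x))$ with $\psi_{x+\lambda}=\chi^\lambda\psi_x$, and set
$$V_x=(\psi_x(\gamma_0),\dots,\psi_x(\gamma_d))\in\textstyle\bigoplus_iL_{\gamma_i}\cong\mathbb C^{d+1}.$$
All entries of $V_x$ are nonzero. Also, $V_x$ depends only on $k=\pi(x)$, and $V_{k+n}=\operatorname{diag}(z(\gamma_i))V_k$. So $V$ is a lift of a twisted $n$-gon.

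**Proposition 2.4.** *For a generic spectral datum the following hold.*

(a) *For each $x$, the vectors $V_y$, $y\in A(x)$, satisfy exactly one linear relation up to scale. The sections $\psi_y$ satisfy the same relation and no other. These relations form an operator $\mathcal D\in\mathcal O$.*

(b) *$F_{\mathcal D}$ is a nonzero multiple of $F$. The bundle $L$ is determined by $\mathcal D$ and $P$.*

(c) *$T$ takes this polygon to the polygon of the datum $(F,P',\gamma,L(E(\mathbf t)))$, where $P'_{f,i}=P_{f,i+t_f}$.*

*Proof.* We first claim that $\psi_{(j_1,s)},\dots,\psi_{(j_2,s)}$ form a basis of $\mathcal H(\mathbf u(j_1,s)\vee\mathbf u(j_2,s))$. By Lemma 2.1(a), this maximum has degree $j_2-j_1$, and its minimum with $\mathbf u(j_2+1,s)$ has degree $-1$. The claim follows from (2) by induction.

In particular, the sections indexed by $A_\pm(x)$ form a basis of $\mathcal H(\mathbf m_\pm)$. These two spaces meet in the line $\mathcal H(\tilde{\mathbf u}(x))$; let $\tilde\psi_x$ span it. Their sum has dimension $d+1$, so it equals $\mathcal H(\mathbf m)$. Evaluation at $\gamma_0,\dots,\gamma_d$ is an isomorphism on $\mathcal H(\mathbf m)$, because $E(\mathbf m)-\sum\gamma_i$ has degree $-1$. This proves (a). It also shows that the values of $\tilde\psi_x$ represent the point $\tilde v_{\pi(x)}$.

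By Lemma 2.1(c), $\tilde\psi_{x+x_0}$ spans $\mathcal H(\mathbf u(x)+\mathbf t)$. We have $E(\mathbf u+\mathbf t)=E(\mathbf t)+E'(\mathbf u)$, where $E'$ is built from the labelling $P'$. This proves (c).

For (b), we check that $\alpha_{x,\sigma_0(x)}\ne0$.

- If $\xi=1$, then $\sigma_0(x)\in A_+(x)$. The other points of $A_+(x)$ have $u_1\le w_1=\tilde u_1-1$.
- If $\xi=0$, then $\sigma_0(x)\in A_-(x)$. The other points of $A_-(x)$ have $u_2\le w_2-1=\tilde u_2-1$.

In either case, vanishing of the coefficient would put $\tilde\psi_x$ in a space $\mathcal H(\mathbf v)$ with $|\mathbf v|=-1$, which is zero. Thus $F_{\mathcal D}\neq0$ by Lemma 2.2. Since $\mathcal D\psi=0$, the polynomial $F$ divides $F_{\mathcal D}$. By Lemma 2.2 the quotient is constant.

The curve is smooth, so $\mathcal D$ has corank one along it. Hence $\mathcal D$ determines the function $\psi_{(1,0)}/\psi_{(0,0)}:\Gamma\to\mathbb P^1$. These two sections form a basis of sections of the base-point-free bundle $L(E(\mathbf u(0,0)\vee\mathbf u(1,0)))$. That bundle is therefore the pullback of $\mathcal O_{\mathbb P^1}(1)$, and this determines $L$. ∎

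We now show that generic polygons and generic operators all arise in this way.

Let $\widehat{\mathcal P}$ be the space of pairs $(V,Z)$, where $Z$ is an invertible diagonal matrix, $V_k\in(\mathbb C^*)^{d+1}$ and $V_{k+n}=ZV_k$. Pairs are taken modulo diagonal linear maps and periodic rescalings of the $V_k$. This is a torus of dimension $(d+1)(n+1)-(n+d)=dn+1$.

Let $\widehat{\mathcal X}$ be the space of operators in $\mathcal O$ with all coefficients nonzero, modulo left and right multiplication by nonvanishing periodic functions. Each $A(x)$ contains $x$, $x+(0,1)$ and $\sigma_0(x)$, so only a one-dimensional subgroup acts trivially. Hence $\dim\widehat{\mathcal X}=(d+2)n-(2n-1)=dn+1$.

For a generic polygon, any $d+1$ of the vectors indexed by $A(x)$ are independent, as the example $V_k=(\tau_0^k,\dots,\tau_d^k)$ with generic $\tau_i$ shows. So taking relations defines a rational map $\widehat{\mathcal P}\dashrightarrow\widehat{\mathcal X}$.

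**Corollary 2.5.** *The maps $\mathcal S\dashrightarrow\widehat{\mathcal P}\dashrightarrow\widehat{\mathcal X}$ are dominant and generically finite. The first is so on every component of $\mathcal S$.*

*Proof.* The polygon determines its relations. By Proposition 2.4(b), the relations determine the datum up to finitely many choices of $P$ and $\gamma$; rescaling the operator changes $F_{\mathcal D}$ and $\psi_{(1,0)}/\psi_{(0,0)}$ only by constant factors. So the first map is generically finite, and it is dominant because the dimensions agree. The same argument then applies to the composition. ∎

The *scaling* $V_k\mapsto\tau^kV_k$ does not change the polygon. It multiplies $\alpha_{xy}$ by $\tau^{\pi(x)-\pi(y)}$, and the coefficient of $\chi^\lambda$ in $F$ by $\tau^{-\pi(\lambda)}$. The quotient of $\widehat{\mathcal P}$ by scaling is a generically finite cover of $\mathcal P_n$, given by ordering the eigenvalues of the monodromy. Let $\mathcal X$ be the quotient of $\widehat{\mathcal X}$ by scaling. We obtain a dominant, generically finite map $\mathcal P_n\dashrightarrow\mathcal X$.

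## 3. Integrability of modulated pentagram maps

Put $M=\gcd(m,n)$ and $N=n/M$. The lattice $\Lambda$ has a basis of the form $(N,0)$, $(\theta,M)$. Let $\zeta,\mu$ be the corresponding coordinates on $\mathbb T$, and let $S$ be the shift $(S\psi)_j=\psi_{j+1}$ along a row. Write the equation $\mathcal D\psi=0$ row by row as
$$C_s\psi_s=D_s\psi_{s+1},$$
where $\psi_s$ is the $s$-th row, and $C_s$ and $-D_s$ collect the terms from $A_+$ and $A_-$. These are $N$-periodic difference operators, with $C_{s+M}=S^{-\theta}C_sS^\theta$ and likewise for $D_s$.

We regard them as elements of the algebra $\mathfrak A$ of $N$-periodic pseudo-difference operators $\sum_{i\ge i_0}\beta_iS^i$. Acting on sequences with $\psi_{j+N}=\zeta\psi_j$ identifies $\mathfrak A$ with $\mathrm{Mat}_N(\mathbb C((\zeta)))$, and $S^N$ with $\zeta$. Generic $C_s,D_s$ are invertible, since their supports contain the main diagonal. Define
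$$\mathcal L_s=D_s^{-1}C_s,\qquad \mathcal L=S^\theta\mathcal L_{M-1}\cdots\mathcal L_0 .$$
Then $\mathcal L(\zeta)\psi_0=\mu\psi_0$ on $\Gamma$. The polynomial $F=\sum_lF_l(\zeta)\mu^l$ is irreducible of degree $N$ in $\mu$, so
$$\det(\mu-\mathcal L(\zeta))=F(\zeta,\mu)/F_N(\zeta).\tag{3}$$

**Proposition 3.1.** *Before the renumbering by $c$, the map acts by*
$$\tilde{\mathcal L}_s=C_{s+1}D_s^{-1},\qquad \tilde{\mathcal L}=C_0\,\mathcal L\,C_0^{-1}.$$

*Proof.* We may take $\tilde\psi_s=C_s\psi_s=D_s\psi_{s+1}$. By Proposition 2.4, these sections satisfy relations $\tilde C_s\tilde\psi_s=\tilde D_s\tilde\psi_{s+1}$, whose supports are those of $\mathcal D$ shifted by $x_0$. Thus
$$(\tilde C_sD_s-\tilde D_sC_{s+1})\psi_{s+1}=0 .$$
Sections in one row are linearly independent, so $\tilde C_sD_s=\tilde D_sC_{s+1}$. This is the first formula. The second follows by multiplying over $s$ and using $S^\theta C_M=C_0S^\theta$. ∎

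We recall the standard Poisson–Lie structure on the invertible elements of $\mathfrak A$ from [I, Section 3]. Let $\operatorname{Tr}$ be the constant term in $\zeta$ of the matrix trace. Let $r=\frac12(\mathrm{pr}_{>0}-\mathrm{pr}_{<0})$, where $\mathrm{pr}$ denotes projection to the indicated powers of $S$. A function with differential $\operatorname{Tr}(Q\,\cdot)$ at $B$ has Hamiltonian vector field
$$\dot B=B\,r(QB)-r(BQ)\,B.\tag{4}$$
Multiplication is Poisson, inversion is anti-Poisson, and central functions commute. By (4), the bracket is preserved by left and right multiplication by $S$ and by invertible diagonal operators. It is also preserved by the substitution $S\mapsto\tau S$.

**Proposition 3.2.** *The space $\mathcal X$ carries a Poisson structure whose pullback to $\mathcal P_n$ is $T$-invariant. The ratios of the coefficients of $F$ commute on $\widehat{\mathcal X}$.*

*Proof.* Formula (4) does not change when $r$ is replaced by $r\pm\frac12$. So $\dot B=BU-U'B$, where $U,U'$ involve only nonnegative powers of $S$. There is a second such expression with only nonpositive powers.

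Both endpoints of the support of the $j$-th row of $C_s$ are nondecreasing in $j$. The first expression shows that $\dot C_s$ respects the left endpoints, and the second that it respects the right ones. The same holds for $D_s$. Hence the admissible $C_s$ and $D_s$ form Poisson subspaces.

Give $\mathcal O$ the product bracket, with (4) on $C_0,\dots,C_{M-1}$ and its negative on $D_0,\dots,D_{M-1}$. Rescalings and scaling preserve this bracket, so it descends to $\widehat{\mathcal X}$ and $\mathcal X$. The two maps
$$\Phi(\mathcal D)=(D_s^{-1}C_s)_{0\le s<M},\qquad \Psi(\mathcal D)=(C_{s+1}D_s^{-1})_{0\le s<M}$$
are Poisson, since each uses every factor exactly once.

Two generic operators with the same image under $\Phi$ annihilate the same sections $\psi$. By Proposition 2.4(a), they differ by left multiplication by a periodic function. So the coefficients of $\Phi$ generate the field of rational functions on $\mathcal O$ invariant under these left multiplications.

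By Proposition 3.1, the operator $\mathcal D'$ of the new polygon satisfies $\Phi(\mathcal D')=\Psi(\mathcal D)$, up to the renumbering by $x_0$. This renumbering permutes the factors and conjugates them by powers of $S$, so it is Poisson. Therefore $\mathcal D\mapsto\mathcal D'$ is a rational map to the quotient of $\mathcal O$ by left multiplications, and it preserves the brackets of the generators. It induces a Poisson map of $\mathcal X$ covered by $T$.

Finally, $\mathcal D\mapsto\mathcal L$ is Poisson, so the functions $\operatorname{Tr}(\zeta^i\mathcal L^l)$ commute. By (3) and the irreducibility of $F$, they generate the same field as the ratios of the coefficients of $F$. ∎

**Proposition 3.3.** *The brackets on $\widehat{\mathcal X}$ and on $\mathcal X$ have rank $2g$.*

*Proof.* Fix a generic point of $\widehat{\mathcal X}$. To a polynomial $\varphi=\sum_{l\ge1}c_{il}\zeta^i\mu^l$ in $\zeta^{\pm1},\mu$ attach the Hamiltonian
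$$H_\varphi=\sum c_{il}\,l^{-1}\operatorname{Tr}(\zeta^i\mathcal L^l).$$
By (4), it generates the flow $\dot{\mathcal L}=[\mathcal L,r(\varphi(\zeta,\mathcal L))]$.

The principal parts of $\varphi$ at the points of $\Gamma$ over $\zeta=0$ define a class $[\varphi]\in H^1(\Gamma,\mathcal O_\Gamma)$. Every class arises in this way. Indeed, by Riemann–Roch, principal parts at these points span $H^1$, and any such collection is realized by a rational function. Expand that function in the basis $\mu,\dots,\mu^N$ over $\mathbb C(\zeta)$ and truncate the Laurent series of the coefficients at a high order.

Suppose the vector field of $H_\varphi$ vanishes at our point. Then $\dot{\mathcal L}=[\mathcal L,\delta]$ for a diagonal operator $\delta$, and so
$$R=\tfrac12\varphi(\zeta,\mathcal L)-r(\varphi(\zeta,\mathcal L))+\delta$$
commutes with $\mathcal L$. Hence $R\psi_0=\varphi_0\psi_0$ for a rational function $\varphi_0$ on $\Gamma$.

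The operator $R$ is a finite sum of nonpositive powers of $S$. Its matrix is polynomial in $\zeta^{-1}$, so its eigenvalue $\varphi_0$ is regular away from $\zeta=0$. The operator $\varphi(\zeta,\mathcal L)-R$ involves only nonnegative powers of $S$, so its eigenvalue $\varphi-\varphi_0$ is regular over $\zeta=0$. Thus $[\varphi]=0$. It follows that the vector fields of the $H_\varphi$ span a space of dimension at least $g$.

Let $\Omega$ be the Poisson tensor, and let $I$ be the span of the differentials of the ratios of coefficients of $F$. By Corollary 2.5, $\dim I=g+\kappa-1$, so the annihilator $I^\circ$ has dimension $g$. Commutativity gives $\Omega(I)\subset I^\circ$, and the preceding bound gives equality. Then $\ker\Omega$ annihilates $I^\circ$, so it lies in $I$, where it has codimension $g$. The rank on $\widehat{\mathcal X}$ is therefore $2g$.

To pass to $\mathcal X$, note that $\det B(\zeta)$ is constant along every field (4). This is because the matrix trace of $r(U)$ depends only on that of $U$. So the lowest Laurent coefficient $\omega$ of $\det\mathcal L=\pm F_0/F_N$ is a Casimir.

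Up to sign, $\omega$ is the ratio of the coefficients of $F$ at $n(-\min\xi,0)$ and $n(\max\xi-1,1)$. Its weight under scaling is $\pm n\big(p+m(\min\xi+\max\xi-1)\big)$. This is nonzero, by coprimality if $m\ge2$ and by the inequality in Definition 1.1 if $m=1$. A generic level of $\omega$ is thus a Poisson hypersurface of rank $2g$, and it maps onto $\mathcal X$ by a generically finite Poisson map. ∎

*Proof of Theorem 1.4.* By Proposition 2.4(c), $T$ lifts to a birational map of $\mathcal S$. Since $\mathcal S\dashrightarrow\widehat{\mathcal P}$ is dominant and generically finite, comparing degrees shows that $T$ is birational on $\widehat{\mathcal P}$. Hence it is birational on $\mathcal P_n$.

Part 1 is Proposition 3.1. The renumbering by $x_0$ only conjugates $\tilde{\mathcal L}$ further, by a product of factors $\tilde{\mathcal L}_s^{\pm1}$ and a power of $S$.

For part 2, take the rational functions of the coefficients of $F$ that are invariant under constant factors and scaling. They are first integrals by Proposition 2.4(c). By Corollary 2.5, exactly $g+\kappa-2=dn-g$ of them are independent. Propositions 3.2 and 3.3 give the remaining claims.

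For part 3, Corollary 2.5 shows that each component of a generic level set is swept out by varying $L$, with $F,P,\gamma$ fixed. Suppose two generic bundles give the same point of $\mathcal P_n$. Their operators then differ by rescalings and by a scaling $\tau$ that preserves $F$ up to a constant. Differences of lattice points of $n\Delta$ generate $\Lambda$, so $\tau^n=1$, and this scaling is itself a periodic rescaling. By Proposition 2.4(b) the bundles coincide. So the component is birational to $\mathrm{Pic}^g(\Gamma)$.

Let $e$ be the product of the nonzero $\kappa_f$. By Proposition 2.4(c), $T^e$ fixes $F,P,\gamma$ and acts by $L\mapsto L(E(e\mathbf t))$. ∎

## 4. Integrable universal pentagram maps

We recall two definitions from [KS3]. The map $T_{I,J}$ acts on one polygon. It spans hyperplanes by $d$ vertices with consecutive jumps $I$, and intersects $d$ of these hyperplanes with consecutive jumps $J$.

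A *universal pentagram map* acts on $d$ twisted polygons $v^1,\dots,v^d$ with a common monodromy. It is given by two integer matrices $(i_{l,s})$ and $(j_{l,s})$ of size $d\times d$:
$$P^l_k=\langle v^1_{k+i_{l,1}},\dots,v^d_{k+i_{l,d}}\rangle,\qquad (Tv)^l_k=P^1_{k+j_{l,1}}\cap\dots\cap P^d_{k+j_{l,d}} .$$

*Proof of Theorem 1.5.* Let $\xi$ be any nonconstant word of period $d$. Take
$$m=c=1,\qquad p=2d,\qquad a=d-2,\qquad b=0,\qquad \eta\equiv1 .$$
The conditions of Definition 1.1 hold. Write $\Pi_k=\langle v_k,\dots,v_{k+d-1}\rangle$. Then
$$\tilde v_k=\begin{cases}\Pi_k\cap\langle v_{k+2d-1},v_{k+2d}\rangle,&\xi_k=0,\\ v_{k+2d},&\xi_k=1.\end{cases}\tag{5}$$
Both cases are covered by the single formula
$$\tilde v_k=\Pi_{k+2d\xi_k}\cap\Pi_{k+d+1}\cap\Pi_{k+d+2}\cap\dots\cap\Pi_{k+2d-1}.$$

Let $d$ divide $n$, and split the $n$-gon into the $d$ polygons $v^l_k=v_{dk+l}$. Each hyperplane $P^l_k=\Pi_{dk+l}$ passes through one vertex of each polygon. The indices in the last formula form a complete residue system modulo $d$, and their offsets from $k$ depend only on $k \bmod d$. So $T$ is a universal pentagram map. It is completely integrable by Theorem 1.4.

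A map $T_{I,J}$ commutes with the shift of indices. So, for a generic polygon, either all of its new vertices are old vertices or none of them is. This property survives taking several copies and renumbering the old and the new vertices. By (5), it fails for $T$.

It remains to show that $T$ has infinite order when $n\ge4$. Here $q=d+2$, and the formulas for the $\kappa_f$ give $\kappa\le4d$, so $g\ge1$. With $x_0=(1,0)$, the proof of Lemma 2.1 gives
$$\mathbf t=(0,\,-1,\,d,\,-1,\,2-d,\,0).$$
The edges $e_4,e_5$ make up the bottom side of $\Delta$. We have $t_4/\kappa_4=-1$, and $t_5/\kappa_5=-1$ if $a>0$. So $E(e\mathbf t)$ is cut out on $\Gamma$ by a boundary divisor of the toric surface of $n\Delta$.

A nonzero multiple of this divisor is principal only if $\mathbf t=\ell(j,s)$ for some real $j,s$. The fourth coordinate would give $s=1$, and the sum of the first two would give $j=1$. The first coordinate would then give $\bar\xi=1$, which is false.

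George and Inchiostro [GI] proved that if the Newton polygon has an interior lattice point, then a nontrivial line bundle on its toric surface restricts nontrivially to a generic curve with that polygon. Hence $E(e\mathbf t)$ is not torsion for very general $F$, and $T$ has infinite order. ∎

**Remark 4.1.** The word "equivalent" is not defined in [KS3, Conjecture 4.7(b)]. Theorem 1.5 refutes the conjecture with equivalence understood as renumbering of vertices. We make no claim about conjugacy by arbitrary birational maps. For $d=2$, the map (5) is a second-order recurrence on planar polygons, of the kind studied in [GP].

**Remark 4.2.** Each step of (5) carries over at least one of the $d$ polygons. General modulated maps, such as Example 1.3, move every vertex. It would be interesting to find universal maps as in Theorem 1.5 that move every vertex, and to extend Theorem 1.4 to closed polygons.
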